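\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lm}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{A short proof of the C\'ordoba--Fefferman criterion\\ for sharp fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Abstract}

C\'ordoba and Fefferman proved that two arcs carried by a two dimensional incompressible flow cannot collapse onto each other if the maximum speed between them is integrable in time. We derive their theorem from one explicit weight and one application of the divergence theorem. The proof uses no stream function, no moving endpoints and no particle trajectories.

\section{Introduction}

This note gives a simpler proof of the main theorem of C\'ordoba--Fefferman~\cite{CF}. The theorem concerns the equations
\begin{equation}\label{transport}
(\partial_t+u\cdot\nabla)\theta=0,\qquad \nabla\cdot u=0,
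\end{equation}
where $x=(x_1,x_2)\in\mathbb R^2$, $0\le t<T\le\infty$, and the velocity $u=(u_1,u_2)$ is $C^1$ on $\mathbb R^2\times[0,T)$. (Continuity is enough; see Remark~\ref{rem:cont}.) A flow on $\mathbb R^2/\mathbb Z^2$ is regarded as a periodic flow on $\mathbb R^2$.

The temperature obeys (\ref{transport}) in the quasi-geostrophic and Boussinesq models, and so does the magnetic stream function in 2D ideal magnetohydrodynamics. Simulations of these models show level curves of $\theta$ pressed together along a thin layer, and one would like to know whether the layer can close. (See Constantin--Majda--Tabak~\cite{CMT} and the references in~\cite{CF}.) No relation between $u$ and $\theta$ is used below, so all of these models are covered.

\section{Criterion}

Criteria of Beale--Kato--Majda type~\cite{BKM} detect a singularity through derivatives of the solution. The criterion of~\cite{CF}, announced in~\cite{CFpnas}, detects a front through the velocity itself. It says that if $M(t)$ is the maximum speed in the layer, then the layer can close at time $T$ only when
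\[
\int_0^T M(t)\,dt=\infty .
\]
We know of two earlier methods of proof.

The first is that of~\cite{CF}. An identity for the stream function along the arcs gives the rate of change of the area over a fixed interval. The endpoints of the interval are then made to move outward with speed $M(t)$, the area is differentiated again, and the boundary terms are compared by the mean value theorem. In three dimensions the divergence theorem in space replaces the stream function, but the moving boundary and the comparison of its terms remain. (See C\'ordoba--Fefferman~\cite{CFtubes,CFchip} and C\'ordoba--Gancedo~\cite{CG}.)

The second is the kinematic method of C\'ordoba--Fefferman--de la Llave~\cite{CFL}, which follows the particles expelled from the layer. (See also Chae~\cite[\S3.2]{Chae}.) To obtain the criterion this way one needs the flow map and the fact that it preserves area. Since the speed is controlled only in the layer, one must also show that a particle stays there until it reaches one of the ends.

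Here we integrate a weight over the whole layer. The weight vanishes at the two ends, so there are no boundary terms to compare, and the hypothesis on the velocity enters through a single pointwise inequality.

The ingredients have precedents. The idea of keeping away from the ends by the amount $\int_t^T M$ is due to~\cite{CF}. Weights that travel at the maximal speed are standard in proofs of finite propagation speed; see Kruzhkov~\cite{K}. Lemma~\ref{lem} is a case of the classical Reynolds transport formula, and its proof in space-time is also known; see for instance Bothe--K\"ohne~\cite{BK}. What we add is the choice of the weight (\ref{weight}), which makes the other steps of the earlier proofs unnecessary.

\section{Sharp Fronts}

The definitions are those of~\cite{CF}. Let $a<b$, and consider two arcs $x_2=f_\pm(x_1,t)$, $x_1\in[a,b]$, where
\begin{equation}\label{arcs}
f_\pm\in C^1([a,b]\times[0,T)),\qquad \delta:=f_+-f_->0 .
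\end{equation}
We assume that the arcs are carried by the flow, as level curves of $\theta$ are:
\begin{equation}\label{move}
u_2=u_1\,\partial_{x_1}f_\pm+\partial_t f_\pm\qquad\text{on } x_2=f_\pm(x_1,t).
\end{equation}
They form a \textbf{sharp front} at time $T$ if $\delta$ is bounded and
\begin{equation}\label{collapse}
\lim_{t\to T^-}\delta(x_1,t)=0\qquad\text{for every }x_1\in[a,b].
\end{equation}

The layer between the arcs, and the maximum speed in it, are
\[
\Omega_t=\{x:\ a\le x_1\le b,\ f_-(x_1,t)\le x_2\le f_+(x_1,t)\},
\qquad M(t)=\max_{x\in\Omega_t}|u(x,t)| .
\]
The compact set $\Omega_t$ depends continuously on $t$, so $M$ is continuous. The flow has \textbf{controlled velocity growth} if $\int_0^T M(t)\,dt<\infty$.

\begin{Lm}\label{lem}
Let $\varphi(x,t)$ be a $C^1$ function that vanishes for $x_1=a$ and for $x_1=b$. Then, for $0<s<\tau<T$,
\begin{equation}\label{identity}
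\int_{\Omega_\tau}\varphi(x,\tau)\,dx-\int_{\Omega_s}\varphi(x,s)\,dx
=\int_s^\tau\!\!\int_{\Omega_t}(\partial_t+u\cdot\nabla)\varphi\,dx\,dt .
\end{equation}
\end{Lm}

\noindent Proof: Apply the divergence theorem in the variables $(x_1,x_2,t)$ to the field $(\varphi u_1,\varphi u_2,\varphi)$ on the curved box $W=\{(x,t):s\le t\le\tau,\ x\in\Omega_t\}$. Since $\nabla\cdot u=0$, the divergence is $(\partial_t+u\cdot\nabla)\varphi$. The field vanishes on the faces $x_1=a$ and $x_1=b$. On the faces $x_2=f_\pm$ it is orthogonal to the normal $(-\partial_{x_1}f_\pm,1,-\partial_tf_\pm)$, by (\ref{move}). The faces $t=\tau$ and $t=s$ give the left side of (\ref{identity}). \qed

\begin{Thm}[C\'ordoba--Fefferman]\label{thm}
If the flow has controlled velocity growth, then the arcs do not form a sharp front at time $T$.
\end{Thm}

\noindent Proof: Write $z_+=\max(z,0)$ and set
\begin{equation}\label{weight}
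g(x_1)=\frac{(x_1-a)(b-x_1)}{b-a},\qquad
h(t)=\int_t^T M(\sigma)\,d\sigma,\qquad
\varphi=(g-h)_+^2 .
\end{equation}
Then $\varphi$ is $C^1$, vanishes for $x_1=a,b$, and is at most $(b-a)^2$. Since $|g'|\le1$ on $[a,b]$,
\[
(\partial_t+u\cdot\nabla)\varphi=2(g-h)_+\,(M+u_1g')\ge0\qquad\text{in }\Omega_t .
\]
As $h(t)\to0$ when $t\to T$, we may fix $s\in(0,T)$ with $h(s)<\max g$. Lemma~\ref{lem} gives, for all $\tau\in(s,T)$,
\[
0<\int_{\Omega_s}\varphi(x,s)\,dx\le\int_{\Omega_\tau}\varphi(x,\tau)\,dx
\le(b-a)^2\int_a^b\delta(x_1,\tau)\,dx_1 .
\]
At a sharp front the right side would tend to $0$ as $\tau\to T$, by dominated convergence. This is impossible. \qed

\medskip
Small changes in the argument weaken the hypotheses.

\begin{Rem}\label{rem:cont}
It is enough that $u$ be continuous and divergence-free in the sense of distributions. Derivatives of $u$ were used only in Lemma~\ref{lem}. Mollifying $u$ in $(x,t)$ gives smooth divergence-free fields $u^\varepsilon$ near $W$ that converge to $u$ uniformly on $W$. If $n$ is the outer unit normal of $W$, then
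\[
\int_{\partial W}(\varphi u^\varepsilon,\varphi)\cdot n\,dS
=\int_W(\partial_t+u^\varepsilon\cdot\nabla)\varphi\,dx\,dt .
\]
Let $\varepsilon\to0$, and then evaluate the six faces as before.
\end{Rem}

\begin{Rem}
The boundedness of $\delta$, which is assumed in~\cite{CF}, can be dropped: controlled velocity growth already excludes (\ref{collapse}). Put $L=(b-a)/2$, fix $s\in(0,T)$ with $h(s)<L/2$, and take an interior point $p$ of $\Omega_s$ with $p_1=(a+b)/2$. In (\ref{weight}) replace $g$ by
\[
G(x)=\frac{L^2-|x-p|^2}{2L}.
\]
Now $\varphi(p,s)>0$, $\varphi\le L^2$, and $\varphi$ vanishes outside the disc $|x-p|<L$, in particular for $x_1=a,b$. In that disc $|\nabla G|\le1$, so again $(\partial_t+u\cdot\nabla)\varphi\ge0$ in $\Omega_t$. Lemma~\ref{lem} gives
\[
0<\int_{\Omega_s}\varphi(x,s)\,dx\le L^2\int_a^b\min\{\delta(x_1,\tau),2L\}\,dx_1
\qquad\text{for } s<\tau<T .
\]
The last integrand is bounded, so (\ref{collapse}) would force the right side to tend to $0$.
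\end{Rem}

\end{document}
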